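# A short proof that codimension one compact center foliations are uniformly compact

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Martino and Martinchich proved that if a dynamically coherent partially hyperbolic diffeomorphism has compact center leaves and a one-dimensional unstable bundle, then its center leaves have uniformly bounded volume. We give a short proof. A counting lemma replaces the main part of their argument, which studies a repeller and adapts Hiraide's proof of Newhouse's theorem. The new proof also works in every unstable dimension, provided that the center leaves have finite unstable holonomy.

## 1. Introduction

Let $M$ be a closed Riemannian manifold. A $C^1$ diffeomorphism $f$ of $M$ is *partially hyperbolic* if there are a continuous $Df$-invariant splitting $TM=E^s\oplus E^c\oplus E^u$ and an integer $\ell\ge 1$ such that
$$\|Df^\ell v^s\|<\|Df^\ell v^c\|<\|Df^\ell v^u\|,\qquad \|Df^\ell v^s\|<1<\|Df^\ell v^u\|$$
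for all $x\in M$ and all unit vectors $v^\sigma\in E^\sigma_x$. It is *dynamically coherent* if $E^s\oplus E^c$ and $E^c\oplus E^u$ are tangent to invariant foliations $\mathcal W^{cs}$ and $\mathcal W^{cu}$. These intersect in the invariant *center foliation* $\mathcal W^c$. All foliations are continuous, with $C^1$ leaves tangent to a continuous distribution.

Sullivan [S] showed that a foliation of a closed manifold by compact leaves can have leaves of arbitrarily large volume. Pugh asked whether this can happen for a center foliation (see [G]). We give a new proof of the following result.

**Theorem A** (De Martino–Martinchich [DM]). *Let $f$ be a dynamically coherent partially hyperbolic diffeomorphism all of whose center leaves are compact. If $\dim E^u=1$, then the center leaves have uniformly bounded volume.*

**Previous work.** For a uniquely integrable center bundle, Gogolev [G] obtained this conclusion when $\dim E^s=\dim E^u=1$, and when $\dim E^c=1$ and $\dim E^s,\dim E^u\le2$. Carrasco [C] obtained it in all dimensions, assuming that every periodic center leaf has finite holonomy.

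To my knowledge, the only previous proof of Theorem A is that of [DM]. It has two parts.

1. The *bad set*, where the volume is not locally bounded, is a union of center-unstable leaves and hence an attractor [DM, §3]. This settles the transitive case.
2. The longer part [DM, §4] constructs the dual repeller and proves that it is a union of center-stable leaves. It then shows that these leaves are complete, fiber over center leaves, and have no holonomy. Finally, following Bohnet [B], it adapts Hiraide's argument [H] to rule out the repeller.

**What is new.** We dispense with the whole second part. Lemma 2 below shows, by counting intersections with stable discs, that bounded volume on such an attractor controls the forward iterates of nearby center leaves. We then take the bad set, the bad set of the bad set, and so on. These sets are all attractors, which forces the sequence to reach the empty set in finitely many steps. If the bad set were nonempty, Lemma 2 applied to the last nonempty term would give a contradiction.

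The proof uses only Baire's theorem and the standard local facts of Section 2. It needs neither the generalized Reeb stability theorem nor the equivalence between finite holonomy and locally bounded volume. Since no global codimension one argument remains, it also gives a stronger theorem, which appears to be new. The *unstable holonomy group* of a center leaf is its holonomy group for the restriction of $\mathcal W^c$ to its center-unstable leaf.

**Theorem B.** *Let $f$ be a dynamically coherent partially hyperbolic diffeomorphism all of whose center leaves are compact, with bundles of arbitrary dimensions. If every center leaf has a finite unstable holonomy group, then the center leaves have uniformly bounded volume.*

**Borrowed ideas.** The hierarchy of bad sets goes back to Epstein [E1] (see also [EMS]), and Carrasco [C] used it for center foliations. Lemmas 1 and 3 are relative versions of the observations in [DM, §3], and Step 1 of Lemma 3 is also in [G]. We prove them in full. Both [G] and [DM] use volume bounds to count intersections of center and stable leaves. Lemma 2 uses such a count to obtain a volume bound.

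## 2. Notation and local facts

Throughout, $f$ is dynamically coherent and its center leaves are compact. Write $C_x$ for the center leaf through $x$, and put $v(x)=\operatorname{vol}(C_x)$. Write $W^\sigma(x)$ for the leaf of $\mathcal W^\sigma$ through $x$, and $W^\sigma_\rho(x)$ for the open ball of radius $\rho$ in its intrinsic distance $d^\sigma$. The stable and unstable foliations subfoliate $\mathcal W^{cs}$ and $\mathcal W^{cu}$ respectively (see [BW]).

The following facts hold for any foliation of a closed manifold by compact leaves.

**(V1)** The function $v$ is lower semicontinuous ([E2]; see also [C, §2.1]).

**(V2)** Fix any small $\rho>0$. A family of center leaves has bounded volume if and only if its members can be covered by a bounded number of center $\rho$-balls. In that case their intrinsic diameters are bounded. (Balls of a fixed small radius have volume between two positive constants; consider a maximal $\rho$-separated subset of each leaf.)

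**(V3)** Given $b>0$ and a neighborhood $Q$ of $C_x$, every center leaf of volume at most $b$ that passes close enough to $x$ lies in $Q$. (By (V2), it suffices to follow center paths of bounded length, which pass through a bounded number of foliation charts.)

Fix $\kappa\ge1$ and $0<\lambda<1$ with $\|Df^n|_{E^s}\|\le\kappa\lambda^n$ for all $n\ge0$. By transversality and compactness, we can choose small constants $r>\varepsilon>\delta>0$, in this order, with the following properties.

**(a)** A center ball of radius $r$ and a stable ball of radius $2r$ have at most one point in common.

**(b)** If $W^s_\varepsilon(p)$ meets $W^c_\varepsilon(z)$, then $W^c_r(p)$ meets $W^s_r(z)$.

**(c)** If $d(y,a)<\delta$, there is an injection $\pi$ of $W^c_\delta(y)$ into a single center leaf in $W^{cu}(a)$ such that $\pi(p)\in W^s(p)$ and
$$d^s\big(f^n(p),f^n(\pi(p))\big)<\varepsilon\lambda^n\qquad\text{for all } n\ge0 .$$

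Property (b) is the local product structure inside a center-stable leaf. For (c), put $\eta=\varepsilon/\kappa$. If $\delta$ is small and $d(p,a)<2\delta$, then $W^s_\eta(p)\cap W^{cu}_\eta(a)$ is a single point $\pi(p)$, which depends continuously on $p$. The set $\pi(W^c_\delta(y))$ is path connected and lies in $W^{cs}(y)\cap W^{cu}(a)$, so it lies in one center leaf. Injectivity follows from (a).

Let $\omega<\infty$ be the supremum of the volumes of center $r$-balls.

## 3. Proof of Theorem A

Call a set $A\subset M$ *admissible* if it is compact, satisfies $f(A)=A$, and is a union of center-unstable leaves. The empty set is allowed. Let $U(A)$ be the open $\delta$-neighborhood of $A$ in $M$.

### 3.1. Dynamics near an admissible set

**Lemma 1.** *If $A$ is admissible and $f^{-n}(x)\in U(A)$ for all $n\ge0$, then $x\in A$.*

*Proof.* Apply (c) with $p=y=f^{-n}(x)$ and a nearby $a\in A$. Since $f^n(\pi(p))\in A$, we get $d(x,A)<\varepsilon\lambda^n$ for every $n$. ∎

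**Lemma 2** (counting lemma). *Let $A$ be admissible and let $L\subset U(A)$ be a center leaf. Suppose that $L$, and every center leaf in $A$, can be covered by $k$ center $\delta$-balls. Then*
$$\operatorname{vol}(f^nL)\le k^4\omega\qquad\text{for all } n\ge0 .$$

*Proof.* Fix $n\geq 0$. Let $B$ be one of the $k$ balls covering $L$. By (c), there is an injection $\pi$ of $B$ into a center leaf in $A$. Then $f^n\pi f^{-n}$ injects $f^nB$ into a center leaf in $A$, and moves each point a stable distance less than $\varepsilon$. Cover this last leaf by $k$ center $\delta$-balls and take their preimages.

Doing this for every $B$, we obtain sets $P_i$, points $z_i$ and injections $\pi_i$, for $1\le i\le k^2$, such that
$$f^nL=\bigcup_i P_i,\qquad \pi_i\colon P_i\to W^c_\delta(z_i),\qquad \pi_i(p)\in W^s_\varepsilon(p).$$
Put $D_j=W^s_r(z_j)$ and
$$F=f^nL\cap\bigcup_j D_j=\bigcup_{i,j}\,(P_i\cap D_j).$$
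The injection $\pi_i$ maps $P_i\cap D_j$ into $W^c_\delta(z_i)\cap W^s_{2r}(z_j)$, which has at most one point by (a). Hence $\#F\le k^4$.

If $p\in P_i$, then $W^c_r(p)$ meets $D_i$ by (b). The intersection point lies in $f^nL$, and so in $F$. Thus the center $r$-balls about the points of $F$ cover $f^nL$. ∎

### 3.2. Bad sets

Assume now that $\dim E^u=1$. We may assume that $E^u$ is oriented. Otherwise, lift $f$, the metric and the foliations to the double cover of orientations of $E^u$. Each lifted center leaf covers a center leaf once or twice, so it suffices to prove the theorem there.

For an admissible set $X$, define its *bad set*
$$X'=\{x\in X:\ v|_X\text{ is unbounded on every neighborhood of $x$ in $X$}\}.$$

**Lemma 3.** *If $X$ is admissible, then so is $X'$. If $X\ne\emptyset$, then $X'\ne X$.*

*Proof.* By (V1), $X$ is the union of the closed sets $X\cap\{v\le n\}$, $n\in\mathbb N$. If $X\neq\emptyset$, Baire's theorem shows that one of them has nonempty interior in $X$. So $X'\ne X$.

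The set $X'$ is closed. It is invariant because $f^{\pm1}$ changes volumes by a bounded factor. It is a union of center leaves, because the union of the center leaves meeting an open set is open. It remains to show that it is a union of unstable leaves. For this we fix $x\in X$, write $C=C_x$, and show that membership in $X'$ is constant near $x$ along $W^u(x)$.

*Step 1: $\mathcal W^{cs}$ has trivial holonomy along loops in $C$.* Use short unstable arcs as transversals. The holonomy along a loop in $C$ based at $x$ is an increasing local homeomorphism $h$ of $W^u(x)$ fixing $x$. The lifted path from $y$ to $h(y)$ lies in $W^{cs}(y)\cap W^{cu}(x)$, so $h(y)\in C_y$.

Suppose that $h(y)\neq y$ for some $y$ close to $x$. One of $h^{\pm1}$ maps the unstable arc $[x,y]$ into itself, and the orbit of $y$ under that map is an infinite subset of $C_y\cap[x,y]$. This is impossible, since $C_y$ is covered by finitely many small center balls, each meeting $[x,y]$ at most once.

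*Step 2: a local flow that preserves $X$ and $\mathcal W^c$.* Take an increasing coordinate on $W^u(x)$ near $x$, and transport it by $\mathcal W^{cs}$-holonomy along paths in $C$. This gives a germ of transverse coordinate for $\mathcal W^{cs}$ at each point of $C$, independent of the path by Step 1. Represent these germs on finitely many small closed boxes whose interiors cover $C$. On a small enough open neighborhood $N$ of $C$, the representatives agree on overlaps. They define a continuous function $\tau\colon N\to\mathbb R$ that increases strictly along unstable arcs, and whose level sets are locally center-stable plaques.

Let $\phi_t$ be the local flow along the unstable arcs in $N$ defined by
$$\tau(\phi_t(p))=\tau(p)+t .$$
For small $|t|$, the map $\phi_t$ is a homeomorphism from an open neighborhood of $C$ onto an open set, with inverse $\phi_{-t}$. It preserves $\mathcal W^{cs}$ locally and keeps each point in its own center-unstable leaf. It therefore preserves $X$ and, locally, $\mathcal W^c$. In particular, it maps each center leaf contained in its domain onto a center leaf, since the image is compact and open in a leaf.

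*Step 3: for small $|t|$, $x\in X'$ if and only if $\phi_t(x)\in X'$.* Suppose that $v$ is bounded on a neighborhood $O$ of $x$ in $X$. By (V3), after shrinking $O$, all center leaves meeting $O$ lie in a compact subset of the domain of $\phi_t$. By uniform continuity, there is $\rho>0$ such that $\phi_t$ maps each center $\rho$-ball in these leaves into a center $\delta$-ball. By (V2), the image leaves have bounded volume. So $v$ is bounded on $\phi_t(O)$, which is a neighborhood of $\phi_t(x)$ in $X$. The converse follows by applying the same argument to $\phi_{-t}$ and the leaf $\phi_t(C)$. ∎

### 3.3. Conclusion

Put $X_0=M$ and $X_{i+1}=X_i'$. By Lemma 3, these sets form a decreasing sequence of admissible sets. Their intersection $Y$ is admissible too. By compactness, $X_m\subset U(Y)$ for some $m$. Since $X_m$ is invariant, Lemma 1 gives $X_m=Y$. Hence $X_m'=X_m$, and Lemma 3 gives $X_m=\emptyset$.

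Suppose that $v$ is unbounded on $M$, so that $X_1\neq\emptyset$. Let $A$ be the last nonempty set in the sequence, and let $X$ be the one before it. Thus
$$X'=A\neq\emptyset,\qquad A'=\emptyset .$$
Put $K=X\setminus U(A)$. The function $v$ is bounded on $A$, because $A'=\emptyset$. It is bounded on $K\cup f(K)$, because this is a compact subset of $X\setminus X'$. By (V2), there is $k$ such that every center leaf meeting $A\cup K\cup f(K)$ is covered by $k$ center $\delta$-balls.

Let $C\subset X$ be any center leaf. If $C$ meets $A\cup K$, then $\operatorname{vol}(C)\le k\omega$. Otherwise, by Lemma 1, there is a least $n\ge1$ such that $f^{-n}C$ meets $K$. The leaf $L=f^{-(n-1)}C$ misses $K$, so it lies in $U(A)$. It meets $f(K)$, so it is covered by $k$ center $\delta$-balls. Lemma 2 gives
$$\operatorname{vol}(C)=\operatorname{vol}(f^{n-1}L)\le k^4\omega .$$
Thus $v$ is bounded on $X$, contradicting $X'\ne\emptyset$. This proves Theorem A. ∎

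## 4. Proof of Theorem B

The hypothesis $\dim E^u=1$ was used only in Steps 1–3 of Lemma 3, to show that membership in $X'$ is locally constant along unstable leaves. It suffices to prove this under the hypothesis of Theorem B.

Fix $x\in X$ and let $C=C_x$. As in Step 1, the holonomy of $\mathcal W^{cs}$ along a loop in $C$, read on $W^u(x)$, is the unstable holonomy of that loop. The loops with trivial holonomy therefore form a subgroup of finite index in $\pi_1(C)$. Let $T$ be a tubular neighborhood of $C$, and let $q\colon\tilde T\to T$ be the corresponding finite cover. Lift the metric and the foliations. Put $\tilde C=q^{-1}(C)$ and $\tilde X=q^{-1}(X\cap T)$, and choose $\tilde x\in q^{-1}(x)$.

Call $\tilde y\in\tilde X$ *good* if the lifted center leaves through all nearby points of $\tilde X$ are compact and have bounded volume. Suppose that the lifted leaf through $\tilde y$ is compact, so that $C_{q(\tilde y)}\subset T$. By (V3) and the finiteness of the cover, $\tilde y$ is then good if and only if $q(\tilde y)\notin X'$.

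The lifted center-stable foliation has trivial holonomy along loops in $\tilde C$. The construction of Step 2 thus gives a continuous map $\tau$ from a neighborhood of $\tilde C$ to $\mathbb R^{\dim E^u}$. It is a local homeomorphism on unstable leaves, and its level sets are locally center-stable plaques. For small $t\in\mathbb R^{\dim E^u}$, let $\phi_t(p)$ be the point near $p$ on its local unstable leaf at which $\tau=\tau(p)+t$. Since $\tilde C$ is compact, this defines $\phi_t$ on a fixed neighborhood of $\tilde C$ for all small $t$. As before, $\phi_t$ has inverse $\phi_{-t}$ and preserves $\tilde X$ and the center foliation.

The argument of Step 3 takes place in a compact subset of $\tilde T$, where (V2) and (V3) hold. It shows that $\tilde x$ is good if and only if $\phi_t(\tilde x)$ is good. The leaves through these points, $\tilde C$ and $\phi_t(\tilde C)$, are compact. Hence $x\in X'$ if and only if $q(\phi_t(\tilde x))\in X'$. As $t$ varies, the points $q(\phi_t(\tilde x))$ fill a neighborhood of $x$ in $W^u(x)$.

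So Lemma 3 holds, and Sections 3.1 and 3.3 apply unchanged. ∎
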